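\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dl}{\,\mathrm{d}\lambda_\e}
\newcommand{\dHd}{\,\mathrm{d}\Hd}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}_\e}
\newcommand{\bd}{\partial_{\mathcal E}}
\newcommand{\wcont}{\subset\subset}

\begin{document}

\title[Random Ambrosio-Tortorelli discretizations: a short proof]{Random discretizations of the Ambrosio-Tortorelli functional: a short proof of convergence}
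\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bach, Cicalese and Ruf proved that finite-difference Ambrosio-Tortorelli functionals on a stationary, ergodic and isotropic random lattice $\Gamma$-converge to the Mumford-Shah functional when the mesh size equals the elliptic parameter. We give a short, direct proof under the same assumptions. We measure the cost of an interface by a capacity and integrate this cost over the level sets of a function. The surface tension then comes from a cell problem with affine data and volume scaling, just as the bulk density does, and one application of the subadditive ergodic theorem yields both. The argument needs no integral representation theorem, no $(d-1)$-dimensional subadditive process and no earlier homogenization result.
\end{abstract}

\maketitle

\section{Introduction}
In the variational approach to image segmentation of Mumford and Shah \cite{MS}, a picture on a domain $D\subset\R^d$ is approximated by a function $u$ that is regular away from a small set of contours $S_u$. Apart from a fidelity term, the energy to be minimized is
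\begin{equation}\label{eq:MS}
c_1\int_D|\nabla u|^2\dx+c_2\Hd(S_u).
\end{equation}
Ambrosio and Tortorelli \cite{AT} showed that such an energy is the $\Gamma$-limit of elliptic functionals, in which an edge variable $v$ drops to zero in a layer of width $\e$ around the contours. If these functionals are discretized on a square grid whose spacing is comparable to $\e$, the grid leaves a trace: in the plane the limiting surface energy is anisotropic \cite{BBZ}.

Following the treatment of weak-membrane energies by Ruf \cite{R}, Bach, Cicalese and Ruf \cite{BCR} replaced the grid by a random graph. Their main theorem \cite[Theorem 3.5]{BCR} says that, if the graph is stationary, ergodic and isotropic, the discrete functionals with mesh size $\e$ almost surely $\Gamma$-converge to \eqref{eq:MS}. The purpose of this paper is to give a simpler proof of that theorem, restated below as Theorem \ref{t.MS}.

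The proof in \cite{BCR} first extracts an abstract $\Gamma$-limit by the localization method and represents it as an integral through \cite{BFLM}. It identifies the bulk density with the help of the convergence theorems in \cite{ACG,R}, and reduces the surface density to a constrained problem with a step function as boundary datum. Since that problem scales like an area, it is homogenized as in \cite{ACR,BrCR,CDSZ}: one builds a $(d-1)$-dimensional subadditive process for each rational normal, and then passes by separate arguments to irrational normals, to shifted realizations and to cubes not centered at the origin. The later work \cite{BMZ} on continuum phase-field energies follows a similar plan.

None of these steps is needed here. We rely on three observations.
\begin{enumerate}
\item[(i)] Minimizing the surface energy among edge variables that vanish on a given set of vertices defines a \emph{capacity}. It is subadditive, so edge variables can be glued without any boundary condition.
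\item[(ii)] Integrating the capacity of the boundary of $\{h>s\}$ over $s$ gives a one-homogeneous energy of $h$. Its minimum with affine boundary data is a $d$-dimensional subadditive process, for every slope.
\item[(iii)] In a \emph{flat cylinder}, a step function and an affine function have almost the same boundary values. Hence this volume problem gives the cost of a single interface, wherever it lies.
\end{enumerate}
With the two cell problems at hand, the lower bound is a blow-up argument and the upper bound is an explicit construction.

Several ingredients have a history. In periodic media, surface tensions have been expressed through the coarea formula by cell problems with affine data in \cite{CT09,CK}; see \cite{Vis,CGL} for energies defined by a coarea formula. Observations (ii) and (iii) carry this idea over to a capacity in a random medium. Cylinders were used by Morfe \cite{Mor} to study random surface tensions, though with a $(d-1)$-dimensional process. Lemma \ref{l.cut} is a shortened form of the weighted coarea argument of \cite[Lemma 4.11]{BCR}. The use of Lipschitz truncation to remove small cracks goes back to Ambrosio \cite{A94}; see also \cite{GP,R}. We exclude a Cantor part in the spirit of \cite{AM}, and we use the blow-up method of \cite{FM}, applied to homogenization in \cite{BMS}. The bulk cell problem is the one of \cite{DMM,ACG}.

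Section \ref{s.setting} fixes the setting and lists the external results that we use. Section \ref{s.results} introduces the cell problems and states the theorems. The deterministic part of the proof is in Section \ref{s.det} and the probabilistic part is in Section \ref{s.stoch}.

\section{Setting of the problem and preliminaries}\label{s.setting}
\subsection{General notation}
Let $d\geq1$, let $D\subset\R^d$ be a bounded Lipschitz domain and let $\beta>0$. We write $B_\varrho(x)$ for open balls, $B_\varrho=B_\varrho(0)$, $\kappa_j$ for the volume of the unit ball of $\R^j$, and $\ell_\xi(x)=\langle\xi,x\rangle$. A $0$-dimensional cube or ball is a point, and $\kappa_0=1$. We often use that
\begin{equation}\label{eq:max}
|a\vee b-a'\vee b'|\leq|a-a'|\vee|b-b'|,\qquad |a\wedge b-a'\wedge b'|\leq|a-a'|\vee|b-b'|.
\end{equation}

For $BV$ and $SBV$ we follow \cite{AFP}. The space $SBV^2(D)$ consists of those $u\in SBV(D)$ with $\nabla u\in L^2$ and $\Hd(S_u)<+\infty$. The space $GSBV^2(D)$ consists of those $u\in L^1(D)$ whose truncations $T_ku=(-k)\vee u\wedge k$ lie in $SBV(D)$ and for which $\nabla u\in L^2$ and $\Hd(S_u)<+\infty$. Here $\nabla u=\nabla T_ku$ a.e.\ on $\{|u|<k\}$ and, up to an $\Hd$-null set, $S_u$ is the increasing union of the sets $S_{T_ku}$, with the same normals.

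\subsection{Stochastic lattices}
The following assumptions are those of \cite{BCR}.
\begin{definition}\label{d.adm}
Let $\mathcal L\subset\R^d$ be countable, with Voronoi cells $\mathcal C(x)$, $x\in\mathcal L$, and let $\mathcal E\subset\mathcal L\times\mathcal L$. The graph $(\mathcal L,\mathcal E)$ is \emph{admissible}, with constants $0<r<R<M$, if
\begin{enumerate}
\item[(i)] $\dist(x,\mathcal L)<R$ for all $x\in\R^d$, and distinct points of $\mathcal L$ have distance at least $r$;
\item[(ii)] $|x-y|<M$ for all $(x,y)\in\mathcal E$;
\item[(iii)] $(x,y)\in\mathcal E$ whenever $x\neq y$ and $\Hd(\mathcal C(x)\cap\mathcal C(y))>0$.
\end{enumerate}
\end{definition}
In \cite{BCR} the set $\mathcal E$ is symmetric; we shall not need this.

\begin{definition}\label{d.random}
Let $(\Omega,\mathcal F,\mathbb P)$ be a complete probability space. An \emph{admissible random graph} consists of a random variable $\mathcal L:\Omega\to(\R^d)^{\mathbb N}$ and of edge sets $\mathcal E(\w)$, such that the events $\{(\mathcal L_i,\mathcal L_j)\in\mathcal E\}$ are measurable and $(\mathcal L(\w),\mathcal E(\w))$ is a.s.\ admissible with fixed constants. It is \emph{stationary} if there is a measure-preserving action $\{\tau_z\}_{z\in\Z^d}$ with $\mathcal L\circ\tau_z=\mathcal L+z$ and $\mathcal E\circ\tau_z=\mathcal E+(z,z)$, and \emph{ergodic} if this action is ergodic. It is \emph{isotropic} if for each $O\in SO(d)$ there is a measure-preserving map $\tau'_O$ with $\mathcal L\circ\tau'_O=O\mathcal L$ and $\mathcal E\circ\tau'_O=O\mathcal E$.
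\end{definition}

\subsection{Discretized Ambrosio-Tortorelli functionals}
Fix an admissible graph and put $X_\e=\e\mathcal L$. For $x,y\in X_\e$ we write $x\to y$ if $(x/\e,y/\e)\in\mathcal E$. A function on $X_\e$ is identified with its extension that is constant on each Voronoi cell of $X_\e$. Conversely, a function on $\R^d$ is restricted to $X_\e$ when it enters a discrete expression. For $u:X_\e\to\R$ and $v:X_\e\to[0,1]$ let
\begin{multline*}
F_\e(u,v)=\frac12\sum_{\substack{x,y\in X_\e\cap D\\x\to y}}\e^{d-2}v(x)^2|u(x)-u(y)|^2\\
+\frac\beta2\e^{d-1}\Big(\sum_{x\in X_\e\cap D}(1-v(x))^2+\frac12\sum_{\substack{x,y\in X_\e\cap D\\x\to y}}|v(x)-v(y)|^2\Big),
\end{multline*}
and let $F_\e=+\infty$ elsewhere on $L^1(D)\times L^1(D)$. For a random graph we write $F_\e(\w)$.

It is convenient to write sums as integrals. Set
\[
\lambda_\e=\e^d\sum_{x\in X_\e}\delta_x,\qquad|\nabla_\e u|(x)=\frac1\e\Big(\sum_{y:\,x\to y}|u(x)-u(y)|^2\Big)^{1/2},
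\]
and, for $A\subset\R^d$,
\begin{gather*}
G^s_\e(v,A)=\frac\beta2\int_A\Big(\frac{(1-v)^2}\e+\frac\e2|\nabla_\e v|^2\Big)\dl,\\
G_\e(u,v,A)=\frac12\int_Av^2|\nabla_\e u|^2\dl+G_\e^s(v,A).
\end{gather*}
We denote the inner part and the boundary layer of $A$ by
\[
A_\e=\{x:B_{M\e}(x)\subset A\},\qquad L_\e(A)=\{x\in X_\e:\dist(x,\partial A)<M\e\}.
\]
Then
\begin{equation}\label{eq:FG}
G_\e(u,v,D_\e)\leq F_\e(u,v)\leq G_\e(u,v,D).
\end{equation}

Unless we say otherwise, $C$ denotes a positive constant depending only on $d,r,R,M,\beta$. Each vertex belongs to at most $C$ edges, and its cell is a convex set lying between $B_{r\e/2}(x)$ and $B_{R\e}(x)$. This has three consequences. First, for bounded $A$,
\begin{equation}\label{eq:sum}
\limsup_{\e\to0}\int_A|z_\e|\dl\leq C\int_{\overline A}|z|\dx\quad\text{if $z_\e:X_\e\to\R$ and $z_\e\to z$ in $L^1$ near $\overline A$.}
\end{equation}
Second, if $W$ is a compact subset of a finite union of Lipschitz hypersurfaces, its Minkowski content equals $\Hd(W)$ \cite[Theorem 2.106]{AFP}, whence
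\begin{equation}\label{eq:count}
\limsup_{\e\to0}\e^{d-1}\#\{x\in X_\e:\dist(x,W)<M\e\}\leq C\Hd(W).
\end{equation}
Third, the boundary of a cell has area at most $C\e^{d-1}$. By Definition \ref{d.adm}(iii), every $z:X_\e\to\R$ therefore satisfies
\begin{equation}\label{eq:TV}
|Dz|(A)\leq C\int_{A+B_{R\e}}|\nabla_\e z|\dl.
\end{equation}

\subsection{Auxiliary results}
Besides textbook facts on $BV$ functions, Lipschitz extensions and maximal functions, we use two theorems. The first is the subadditive ergodic theorem of Akcoglu and Krengel \cite{AK}, in a special case of the form given in \cite[Theorem 4.1]{LM}; see also \cite{DMM}.

\begin{theorem}\label{t.erg}
Let $\{\tau_z\}_{z\in\Z^d}$ be a measure-preserving action. Suppose that random variables $\mathfrak m(A)$, indexed by the bounded Borel sets $A\subset\R^d$, satisfy
\[
\mathfrak m(A\cup A')\leq\mathfrak m(A)+\mathfrak m(A')\quad\text{if }A\cap A'=\emptyset,\qquad\mathfrak m(A+z)=\mathfrak m(A)\circ\tau_z,
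\]
and $0\leq\mathfrak m(A)\leq c\,|A+B_1|$ for some constant $c$. Then there is a random variable $\gamma$ such that, for each half-open coordinate cube $Q$, a.s.\ $\mathfrak m(nQ)/|nQ|\to\gamma$ as $n\to\infty$ in $\mathbb N$. If the action is ergodic, $\gamma$ is constant.
\end{theorem}

The second is the density theorem of Cortesani and Toader \cite[Theorem 3.1]{CT}. Given a ball $D'$, we call $w\in SBV^2(D')$ \emph{polyhedral} if $\Sigma=D'\cap\overline{S_w}$ is the intersection of $D'$ with a finite union of $(d-1)$-simplices, $\Hd(\Sigma\setminus S_w)=0$, and $w\in W^{k,\infty}(D'\setminus\Sigma)$ for all $k$.

\begin{theorem}\label{t.density}
For $u\in SBV^2(D')\cap L^\infty(D')$ there are polyhedral functions $w_n$ such that $w_n\to u$ in $L^1(D')$, $\nabla w_n\to\nabla u$ in $L^2(D')$ and
\[
\limsup_{n\to\infty}\int_{S_{w_n}\cap\overline A}\varphi(\nu_{w_n})\dHd\leq\int_{S_u\cap\overline A}\varphi(\nu_u)\dHd
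\]
for all open $A\wcont D'$ and all continuous, even $\varphi:S^{d-1}\to[0,+\infty)$.
\end{theorem}

We also recall the comparison of a Radon measure $\mu$ with Hausdorff measures \cite[Theorem 2.56]{AFP}. For a Borel set $E$ and a Borel function $\theta\geq0$,
\begin{equation}\label{eq:dens}
\limsup_{\varrho\to0}\frac{\mu(\overline{B_\varrho(x)})}{\kappa_j\varrho^j}\geq\theta(x)\ \text{ for all }x\in E\quad\Longrightarrow\quad\mu(E)\geq\int_E\theta\,\mathrm d\mathcal H^j.
\end{equation}
This is stated there for constant $\theta$, and follows in general by partitioning $E$.

\section{Presentation of the general results}\label{s.results}
\subsection{Two cell problems with affine data}
For a finite set $K\subset X_\e$ and any $S\subset X_\e$ we define the capacity of $K$ and the vertex boundary of $S$ by
\begin{align*}
\capa(K)&=\inf\{G^s_\e(v,\R^d):\ v:X_\e\to[0,1],\ v=0\text{ on }K,\ v=1\text{ off a finite set}\},\\
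\bd S&=\{x\in X_\e:\ \text{for some $y$ with $x\to y$, exactly one of $x,y$ lies in $S$}\}.
\end{align*}
For $h:X_\e\to\R$ and bounded $A$ we set
\[
E_1^\e(h,A)=\int_\R\capa\big(A\cap\bd\{h>s\}\big)\,\mathrm ds,\qquad E_2^\e(h,A)=\frac12\int_A|\nabla_\e h|^2\dl,
\]
and, for $p\in\{1,2\}$ and $\xi\in\R^d$,
\[
m_p^\e(\xi,A)=\inf\{E_p^\e(h,A):\ h=\ell_\xi\text{ on }X_\e\setminus A_\e\}.
\]
Both energies are unchanged when a constant is added to $h$. So $\ell_\xi$ may be replaced by any affine function with gradient $\xi$. Our first result is deterministic.

\begin{theorem}\label{t.det}
Let $(\mathcal L,\mathcal E)$ be admissible. Suppose that there are $f_1,f_2:\R^d\to\R$ such that
\begin{equation}\label{eq:H}
\lim_{\e\to0}m_p^\e(\xi,A)=|A|f_p(\xi)
\end{equation}
for $p\in\{1,2\}$, all $\xi\in\R^d$ and all bounded, open, convex sets $A$. Then $F_\e$ $\Gamma$-converges in $L^1(D)\times L^1(D)$ to
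\[
F(u,v)=\begin{cases}\displaystyle\int_Df_2(\nabla u)\dx+\int_{S_u}f_1(\nu_u)\dHd&\text{if $u\in GSBV^2(D)$, $v=1$ a.e.,}\\+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\subsection{Stochastic homogenization and the Mumford-Shah limit}
The hypothesis of Theorem \ref{t.det} holds for stationary graphs.

\begin{theorem}\label{t.hom}
For an admissible stationary random graph, almost every realization satisfies \eqref{eq:H} with some densities $f_1(\w,\cdot)$ and $f_2(\w,\cdot)$. If the graph is ergodic, the densities are deterministic.
\end{theorem}

Adding isotropy, we obtain the main theorem of \cite{BCR}.

\begin{theorem}\label{t.MS}
For an admissible random graph that is stationary, ergodic and isotropic, there are constants $c_1,c_2>0$ with the following property. Almost surely, $F_\e(\w)$ $\Gamma$-converges in $L^1(D)\times L^1(D)$ to the functional with domain $GSBV^2(D)\times\{1\}$ given by
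\[
F(u,1)=c_1\int_D|\nabla u|^2\dx+c_2\Hd(S_u).
\]
\end{theorem}

\begin{remark}
Theorems \ref{t.det} and \ref{t.hom} also give the anisotropic $\Gamma$-convergence statement of \cite[Theorem 3.4]{BCR}, with a different formula for the surface density. We do not reprove the other results of \cite{BCR}, such as the compactness theorem for non-stationary graphs or the optimality of the mesh size.
\end{remark}

\section{The deterministic limit: proof of Theorem \ref{t.det}}\label{s.det}
In this section the admissible graph is fixed.

\subsection{Properties of the cell problems}
\begin{lemma}[Capacity and level sets]\label{l.basic}
The set function $\capa$ is increasing and subadditive, and $\frac\beta2\e^{d-1}\#K\leq\capa(K)\leq C\e^{d-1}\#K$. For bounded $A$ we have $E_p^\e(th,A)=|t|^pE_p^\e(h,A)$ for all $t\in\R$, and
\begin{gather}
\frac1C\int_A|\nabla_\e h|\dl\leq E_1^\e(h,A)\leq C\int_A|\nabla_\e h|\dl,\label{eq:E1}\\
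|E_1^\e(h,A)-E_1^\e(h',A)|\leq C\e^{d-1}\sum_{x\in X_\e\cap(A+B_{M\e})}|h(x)-h'(x)|.\label{eq:Lip}
\end{gather}
In particular, for every $h$ and every affine function $\ell$ with gradient $\xi$,
\begin{equation}\label{eq:bc}
m_1^\e(\xi,A)\leq E_1^\e(h,A)+C\e^{d-1}\sum_{x\in L_\e(A)}|h(x)-\ell(x)|.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:max}, $G_\e^s(v\wedge v',\R^d)\leq G_\e^s(v,\R^d)+G_\e^s(v',\R^d)$, which gives subadditivity. Monotonicity and the lower bound are clear, and the upper bound follows by testing with $1-\mathbf 1_K$. Homogeneity is a change of variable in $s$, since $S$ and $X_\e\setminus S$ have the same vertex boundary.

The set of levels $s$ with $x\in\bd\{h>s\}$ is an interval. Its length is the oscillation of $h$ on $\{x\}\cup\{y:x\to y\}$, so
\begin{equation}\label{eq:osc}
\frac\e C|\nabla_\e h|(x)\leq|\{s:x\in\bd\{h>s\}\}|\leq2\e|\nabla_\e h|(x).
\end{equation}
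This proves \eqref{eq:E1}. Adding a vertex $x$ to $S$, or removing it, changes $\bd S$ in at most $C$ points, all in $B_{M\e}(x)$. Hence it changes $\capa(A\cap\bd S)$ by at most $C\e^{d-1}$, and not at all if $x\notin A+B_{M\e}$. The levels $s$ for which $x$ lies in exactly one of $\{h>s\}$ and $\{h'>s\}$ have measure $|h(x)-h'(x)|$, and \eqref{eq:Lip} follows. For \eqref{eq:bc}, take $h'=h$ on $A_\e$ and $h'=\ell$ elsewhere.
\end{proof}

\begin{lemma}[Dependence on the slope]\label{l.slope}
We have $m_p^\e(\xi,A)\leq C|\xi|^p\lambda_\e(A)$. If $A$ is bounded, open and convex, the functions $m_p^\e(\cdot,A)$ are locally Lipschitz, uniformly for small $\e$. If \eqref{eq:H} holds, then $f_p$ is locally Lipschitz, $f_p(t\xi)=|t|^pf_p(\xi)$ for $t\in\R$, and $|\xi|^p/C\leq f_p(\xi)\leq C|\xi|^p$.
\end{lemma}
\begin{proof}
The first bound follows by testing with $\ell_\xi$. The function $m_2^\e(\cdot,A)^{1/2}$ is a seminorm, so that bound also controls its Lipschitz constant. For $p=1$, we apply \eqref{eq:bc} to competitors for another slope $\xi'$ and obtain
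\[
m_1^\e(\xi,A)\leq m_1^\e(\xi',A)+C|\xi-\xi'|\,\e^{d-1}\sum_{x\in L_\e(A)}|x|.
\]
The factor multiplying $|\xi-\xi'|$ stays bounded by \eqref{eq:count}.

Only the lower bound on $f_p$ remains to be shown. Let $Q$ be an open unit cube and $h$ a competitor for $m_p^\e(\xi,Q)$. Near $\partial Q$ the piecewise constant function $h$ equals $\ell_\xi+O(\e)$, so $Dh(Q)=\xi+O(\e)$ by the Gauss-Green formula. Also $|\nabla_\e h|\leq C|\xi|$ at the vertices outside $Q$. Thus \eqref{eq:TV} gives $|\xi|\leq C\int_Q|\nabla_\e h|\dl+O(\e)$, uniformly in $h$. We conclude by \eqref{eq:E1} if $p=1$, and by the Cauchy-Schwarz inequality if $p=2$.
\end{proof}

\subsection{The lower bound}
We need one lemma for jump points and one for points of differentiability.

\begin{lemma}[Cutting along level sets]\label{l.cut}
Let $A\wcont A'$ be bounded open sets. For all $z,v:X_\e\to[0,1]$ and all small $\e$,
\[
E_1^\e(z,A)\leq G_\e^s(v,A')+C\int_Av|\nabla_\e z|\dl+C'\e,
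\]
where $C'$ may also depend on $A$ and $A'$.
\end{lemma}
\begin{proof}
Take a Lipschitz function $\psi:\R^d\to[0,1]$ that vanishes on $A$ and equals $1$ outside a compact subset of $A'$. By \eqref{eq:max}, the function $\hat v=v\vee\psi$ satisfies $G_\e^s(\hat v,\R^d)\leq G_\e^s(v,A')+C'\e$.

Resetting $\hat v$ to zero at a vertex $x\in A$ changes at most $C$ terms of $G_\e^s$, each by at most $C\e^{d-1}v(x)$. Hence, for $K_s=A\cap\bd\{z>s\}$,
\[
\capa(K_s)\leq G_\e^s(v,A')+C'\e+C\e^{d-1}\sum_{x\in K_s}v(x).
\]
As $K_s$ is empty for $s\notin[0,1]$, it suffices to integrate over $[0,1]$ and to use \eqref{eq:osc}.
\end{proof}

\begin{lemma}[Lipschitz truncation]\label{l.trunc}
Let $z:X_\e\to\R$ have finite support, let $|\nabla_\e z|\leq g_1+g_2$ with $g_1,g_2\geq0$, and let $\Lambda>1$. There are $t\in[1,\Lambda]$ and $Z\subset X_\e$ such that $z$ is $Ct$-Lipschitz on $X_\e\setminus Z$ and
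\[
t^2\lambda_\e(Z)\leq C\Lambda\int g_1\dl+\frac C{\log\Lambda}\int g_2^2\dl.
\]
\end{lemma}
\begin{proof}
Let $\bar z$ be the convolution of the piecewise constant function $z$ with a standard mollifier supported in $B_{r\e/4}$. Then $\bar z=z(x)$ on $B_{r\e/4}(x)$ for each vertex $x$. By \eqref{eq:TV}, $|\nabla\bar z|\leq\bar g_1+\bar g_2$, where $\bar g_p=C\sum_xg_p(x)\mathbf 1_{B_{2R\e}(x)}$. These balls have bounded overlap, so $\int\bar g_p^{\,p}\dx\leq C\int g_p^p\dl$ for $p=1,2$.

Let $\mathcal M$ be the Hardy-Littlewood maximal operator. It is bounded on $L^2$, so
\[
\int_1^\Lambda t^2|\{\mathcal M\bar g_2>t\}|\,\frac{\mathrm dt}t\leq C\int g_2^2\dl.
\]
Hence $t^2|\{\mathcal M\bar g_2>t\}|\leq C(\log\Lambda)^{-1}\int g_2^2\dl$ for some $t\in[1,\Lambda]$. The weak $L^1$ estimate gives $t^2|\{\mathcal M\bar g_1>t\}|\leq C\Lambda\int g_1\dl$. Let $U$ be the union of these two superlevel sets and $Z=\{x\in X_\e:B_{r\e/4}(x)\subset U\}$. Then $\lambda_\e(Z)\leq C|U|$, which is the required bound.

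For distinct vertices $x,y\notin Z$, choose $x'\in B_{r\e/4}(x)\setminus U$ and $y'\in B_{r\e/4}(y)\setminus U$. The classical pointwise inequality (see, e.g., \cite{BH})
\[
|\bar z(x')-\bar z(y')|\leq C|x'-y'|\big(\mathcal M|\nabla\bar z|(x')+\mathcal M|\nabla\bar z|(y')\big)
\]
yields $|z(x)-z(y)|\leq Ct|x-y|$.
\end{proof}

\begin{proposition}[Lower bound]\label{p.lower}
Assume \eqref{eq:H}. If $(u_\e,v_\e)\to(u,v)$ in $L^1(D)\times L^1(D)$, then $F(u,v)\leq\liminf_\e F_\e(u_\e,v_\e)$.
\end{proposition}
\begin{proof}
We pass to a sequence along which the lower limit is a limit, and assume that it is finite. Truncating $u_\e$ does not increase the energy. By monotone convergence in the truncation level, we may therefore assume that $|u_\e|\leq k$.

By \eqref{eq:FG}, the measures $\mu_\e(A)=G_\e(u_\e,v_\e,A\cap D_\e)$ have mass at most $F_\e(u_\e,v_\e)$. Along a subsequence they converge weakly$^*$ in $D$ to a measure $\mu$, and
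\[
\mu(D)\leq\lim_\e F_\e(u_\e,v_\e),\qquad\limsup_\e\mu_\e(A)\leq\mu(\overline A)\quad\text{for }A\wcont D.
\]
Since $\int_{D_\e}(1-v_\e)^2\dl\leq C\e\mu_\e(D)$, we have $v=1$ a.e. We shall twice use the inequality
\begin{equation}\label{eq:split}
1\leq2v_\e+2(1-v_\e)^2.
\end{equation}

\medskip
\noindent\textbf{Step 1} The limit $u$ belongs to $SBV(D)$.\\
For $a<b$ put $u^{a,b}=a\vee u\wedge b$, and define $u_\e^{a,b}$ in the same way. Then $|\nabla_\e u_\e^{a,b}|$ is bounded both by $|\nabla_\e u_\e|$ and by $C(b-a)/\e$. From \eqref{eq:split} and Young's inequality we get
\[
|\nabla_\e u_\e^{a,b}|\leq\frac1{b-a}+C(b-a)\Big(v_\e^2|\nabla_\e u_\e|^2+\frac{(1-v_\e)^2}\e\Big).
\]
By \eqref{eq:TV}, \eqref{eq:sum} and the lower semicontinuity of the total variation,
\[
|Du^{a,b}|\leq\frac C{b-a}\dx+C(b-a)\mu\quad\text{as measures on }D.
\]
The choice $a=-k$, $b=k$ shows that $u\in BV(D)$. Let $\tilde u$ be the approximate limit of $u$ on $D\setminus S_u$. By the chain rule \cite[Theorem 3.99]{AFP}, the Cantor parts of $Du$ and $Du^{a,b}$ agree on $\{a<\tilde u<b\}$. Hence $|D^cu|\leq C(b-a)\mu$ on that set. Now cover $\R$ by the intervals $(\frac{j-1}n,\frac{j+1}n)$, $j\in\Z$, which overlap at most twice. As $|D^cu|(S_u)=0$, we find $|D^cu|(D)\leq C\mu(D)/n$ for all $n$. Thus $D^cu=0$.

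\medskip
\noindent\textbf{Step 2} At every approximate jump point $x_0$ of $u$, with normal $\nu$,
\begin{equation}\label{eq:surf}
\limsup_{\varrho\to0}\frac{\mu(\overline{B_\varrho(x_0)})}{\kappa_{d-1}\varrho^{d-1}}\geq f_1(\nu).
\end{equation}
Let $a<b$ be the two traces of $u$ at $x_0$. Since $f_1$ is even, we may assume that $\nu$ points to the side where the trace is $b$. Put
\[
\ell(x)=\langle\nu,x-x_0\rangle,\qquad\chi=\mathbf 1_{\{\ell>0\}},\qquad z=\frac{u^{a,b}-a}{b-a},\qquad z_\e=\frac{u_\e^{a,b}-a}{b-a}.
\]
Then $\int_{B_\varrho(x_0)}|z-\chi|\dx=o(\varrho^d)$. Fix $\delta\in(0,1)$, and for small $\varrho$ consider the flat cylinder
\[
T=\{x:|\ell(x)|<\delta\varrho,\ |x-x_0-\ell(x)\nu|<\varrho\}\wcont B':=B_{(1+\delta)\varrho}(x_0)\wcont D.
\]
We interpolate between $z_\e$ and $\chi$ in the normal direction:
\[
\hat z_\e=\theta z_\e+(1-\theta)\chi,\qquad\theta=1\wedge\Big(2-\frac{2|\ell|}{\delta\varrho}\Big)^+.
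\]
For small $\e$, we have $\theta=1$ at both ends of every edge along which $\chi$ changes. Therefore
\[
|\nabla_\e\hat z_\e|\leq\frac{|\nabla_\e u_\e|}{b-a}+\frac C{\delta\varrho}|z_\e-\chi|.
\]
We apply Lemma \ref{l.cut} to $\hat z_\e$ and $v_\e$, with $A=T$ and $A'=B'$. By Young's inequality, $\frac C{b-a}v_\e|\nabla_\e u_\e|\leq\frac12v_\e^2|\nabla_\e u_\e|^2+\frac{C^2}{2(b-a)^2}$. Together with \eqref{eq:sum} this gives
\begin{equation}\label{eq:E1z}
\limsup_\e E_1^\e(\hat z_\e,T)\leq\mu(\overline{B'})+\frac{C\varrho^d}{(b-a)^2}+\frac C{\delta\varrho}\int_T|z-\chi|\dx=\mu(\overline{B'})+o(\varrho^{d-1}).
\end{equation}

Next we compare $h=\delta\varrho(2\hat z_\e-1)$ with $\ell$ on $L_\e(T)$. Within distance $M\e$ of the top and bottom of $T$ we have $|h-\ell|\leq C\e$. Near the lateral boundary, whose area is at most $C\delta\varrho^{d-1}$, we have $|h-\ell|\leq3\delta\varrho$. So \eqref{eq:H}, \eqref{eq:bc} and \eqref{eq:count} imply
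\[
2\delta\kappa_{d-1}\varrho^df_1(\nu)=\lim_\e m_1^\e(\nu,T)\leq2\delta\varrho\limsup_\e E_1^\e(\hat z_\e,T)+C\delta^2\varrho^d.
\]
Inserting \eqref{eq:E1z} and dividing by $2\delta\kappa_{d-1}\varrho^d$, we arrive at
\[
f_1(\nu)\leq\frac{\mu(\overline{B_{(1+\delta)\varrho}(x_0)})}{\kappa_{d-1}\varrho^{d-1}}+o(1)+C\delta.
\]
Letting $\varrho\to0$ and then $\delta\to0$ proves \eqref{eq:surf}.

\medskip
\noindent\textbf{Step 3} For a.e.\ $x_0\in D$,
\begin{equation}\label{eq:bulk}
\limsup_{\varrho\to0}\frac{\mu(\overline{B_\varrho(x_0)})}{\kappa_d\varrho^d}\geq f_2(\nabla u(x_0)).
\end{equation}
Write $B=B_\varrho(x_0)$, $\xi=\nabla u(x_0)$ and $\ell(x)=\tilde u(x_0)+\langle\xi,x-x_0\rangle$. At a.e.\ $x_0$ we have $\int_B|u-\ell|\dx=o(\varrho^{d+1})$ by \cite[Theorem 3.83]{AFP}. We may assume that $\mu(\overline B)\leq C\varrho^d$ for small $\varrho$, since otherwise there is nothing to prove. In this step $C$ may depend on $x_0$, and $\e$ is small in terms of $\varrho$.

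We first adjust the boundary values. The function $\psi(x)=(\varrho-M\e-|x-x_0|)^+$ vanishes outside $B_\e$. (Here $B_\e$ is the inner part of $B$.) Put
\[
\hat u_\e=(\ell-\psi)\vee u_\e\wedge(\ell+\psi),\qquad N_\e=\{x\in X_\e\cap B_{\varrho+M\e}(x_0):|u_\e(x)-\ell(x)|>\psi(x)\}.
\]
For $\eta\in(0,1)$ we treat the annulus where $\psi\leq\eta\varrho$ separately and use Chebyshev's inequality on the rest. By \eqref{eq:sum},
\[
\limsup_\e\lambda_\e(N_\e)\leq C\eta\varrho^d+\frac C{\eta\varrho}\int_B|u-\ell|\dx.
\]
As $\eta$ is arbitrary, $\limsup_\e\lambda_\e(N_\e)=o(\varrho^d)$. On edges starting in $B$ that avoid $N_\e$, the increments of $\hat u_\e$ and $u_\e$ agree. On the others we use \eqref{eq:max} and the Lipschitz bound on $\ell\pm\psi$. Thus
\begin{equation}\label{eq:clamp}
\frac12\int_Bv_\e^2|\nabla_\e\hat u_\e|^2\dl\leq\mu_\e(B)+C\lambda_\e(N_\e)\leq C\varrho^d.
\end{equation}

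We now remove the cracks. The function $z=\hat u_\e-\ell$ satisfies $|z|\leq\psi\leq\varrho$, so $|\nabla_\e z|$ vanishes outside $B$ and is at most $C\varrho/\e$. By \eqref{eq:split}, $|\nabla_\e z|\leq g_1+g_2$ with $g_1=2(1-v_\e)^2|\nabla_\e z|$ and $g_2=2v_\e|\nabla_\e z|$. Moreover
\[
\int g_1\dl\leq C\varrho\,\mu_\e(B)\leq C\varrho^{d+1},\qquad\int g_2^2\dl\leq C\varrho^d,
\]
the latter by \eqref{eq:clamp}. Lemma \ref{l.trunc} with $\Lambda=\varrho^{-1/2}$ provides $t\in[1,\varrho^{-1/2}]$ and a set $Z$ with
\[
t^2\lambda_\e(Z)\leq C\varrho^d/|\log\varrho|.
\]
Extend $z|_{X_\e\setminus Z}$ to a $Ct$-Lipschitz function, and truncate the extension between $-\psi$ and $\psi$. The result $z'$ is still $Ct$-Lipschitz, agrees with $z$ off $Z$, and vanishes outside $B_\e$. Hence $h=\ell+z'$ is a competitor for $m_2^\e(\xi,B)$, with $|\nabla_\e h|\leq Ct$ and $h=\hat u_\e$ off $Z$. Writing $1=v_\e^2+(1-v_\e^2)$, we obtain
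\[
m_2^\e(\xi,B)\leq\frac12\int_Bv_\e^2|\nabla_\e\hat u_\e|^2\dl+Ct^2\lambda_\e(Z)+\frac C\varrho\int_B(1-v_\e)\dl.
\]
The last term vanishes as $\e\to0$. By \eqref{eq:H} and \eqref{eq:clamp} we conclude that $|B|f_2(\xi)\leq\mu(\overline B)+o(\varrho^d)$, which is \eqref{eq:bulk}.

\medskip
\noindent\textbf{Step 4} Conclusion.\\
The set $S_u$ is Lebesgue negligible, and $\Hd$-almost all its points are approximate jump points \cite[Theorem 3.78]{AFP}. So \eqref{eq:dens}, \eqref{eq:surf} and \eqref{eq:bulk} yield
\[
\mu(D)=\mu(D\setminus S_u)+\mu(S_u)\geq\int_Df_2(\nabla u)\dx+\int_{S_u}f_1(\nu_u)\dHd.
\]
By the lower bounds in Lemma \ref{l.slope}, this also shows that $u\in SBV^2(D)$.
\end{proof}

\subsection{The upper bound}
\begin{proposition}[Upper bound]\label{p.upper}
Assume \eqref{eq:H}. For every $u\in GSBV^2(D)$ we have $\Gamma\text{-}\limsup_\e F_\e(u,1)\leq F(u,1)$.
\end{proposition}
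\begin{proof}
The upper $\Gamma$-limit is lower semicontinuous, so by truncation we may take $u$ bounded. Fix a ball $D'\supset\overline D$. Reflecting $u$ across $\partial D$ in Lipschitz charts and using a partition of unity, we extend it to a function in $SBV^2(D')\cap L^\infty(D')$ with $\Hd(S_u\cap\partial D)=0$.

By Theorem \ref{t.density}, Lemma \ref{l.slope} and a diagonal argument, it is enough to prove the following. Given a polyhedral $w$ on $D'$, with $\Sigma=D'\cap\overline{S_w}$, and given $\eta\in(0,1)$, there are $u_\e,v_\e$ such that $v_\e\to1$ in $L^1(D)$, $\limsup_\e\|u_\e-w\|_{L^1(D)}\leq C\eta$ and
\begin{equation}\label{eq:goal}
\limsup_\e F_\e(u_\e,v_\e)\leq\int_Df_2(\nabla w)\dx+\int_{\Sigma\cap\overline D}f_1(\nu_w)\dHd+C\eta.
\end{equation}
In this proof $C$ may depend on $w$ and $D$, but not on $\eta$. The parameter $\e$ is small in terms of all other choices. We take $w$ smooth off $\Sigma$, and set it to zero on $\Sigma$ and outside $D'$.

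\medskip
\noindent\textbf{Step 1} Covering the jump set by flat prisms.\\
Choose an open set $U$ with $\overline D\subset U\wcont D'$ and $\Hd(\Sigma\cap\overline U\setminus\overline D)<\eta$. Away from a closed $\Hd$-null set, $\Sigma$ coincides locally with a hyperplane. So we can choose finitely many relatively open $(d-1)$-cubes $\sigma_j$, with normals $\nu_j$ and with disjoint closures in $\Sigma\cap U$, such that $\Sigma$ is flat near each $\overline{\sigma_j}$ and $\Hd(\Sigma\cap U\setminus\bigcup_j\sigma_j)<\eta$.

For small $\delta>0$ the prisms $T_j=\sigma_j+(-\delta,\delta)\nu_j$ have disjoint closures in $U$ and satisfy $T_j\cap\Sigma=\sigma_j$. We also take $\delta$ so small that their total volume and their total lateral area are less than $\eta$. Let $W$ be the union of $\Sigma\cap\overline U\setminus\bigcup_j\sigma_j$ and of the closed lateral faces of the prisms. Then $W$ is compact and $\Hd(W)<3\eta$.

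\medskip
\noindent\textbf{Step 2} Moving the jump to a cheap level set.\\
Let $\ell_j$ be the affine function with gradient $\nu_j$ that vanishes on $\sigma_j$. Take $g_j$ with $g_j=\ell_j$ outside $(T_j)_\e$ and $E_1^\e(g_j,T_j)\leq m_1^\e(\nu_j,T_j)+\e$. By the definition of $E_1^\e$, there is a level $s_j$ with $|s_j|<\delta-M\e$ such that $S_j=\{g_j>s_j\}$ satisfies
\[
\capa(T_j\cap\bd S_j)\leq\frac{m_1^\e(\nu_j,T_j)+\e}{2\delta-2M\e}\longrightarrow f_1(\nu_j)\Hd(\sigma_j).
\]
Put
\[
K_\e=\{x\in X_\e:\dist(x,W)<M\e\}\cup\bigcup_j(T_j\cap\bd S_j),
\]
and choose $v_\e$ vanishing on $K_\e$ with $G_\e^s(v_\e,\R^d)\leq\capa(K_\e)+\e$. Lemma \ref{l.basic} and \eqref{eq:count} give
\begin{equation}\label{eq:upsurf}
\limsup_\e G_\e^s(v_\e,\R^d)\leq\int_{\Sigma\cap\overline D}f_1(\nu_w)\dHd+C\eta.
\end{equation}
In particular $v_\e\to1$ in $L^1(D)$.

The function $w$ is $C$-Lipschitz on each of the convex sets $T_j\cap\{\pm\ell_j>0\}$. Let $w_j^\pm$ be $C$-Lipschitz extensions of these restrictions, bounded by $\|w\|_\infty$. On $X_\e$ we define
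\[
w_\e=w_j^+\ \text{ on }T_j\cap S_j,\qquad w_\e=w_j^-\ \text{ on }T_j\setminus S_j,\qquad w_\e=w\ \text{ outside }\textstyle\bigcup_jT_j.
\]
We claim that
\begin{equation}\label{eq:uplip}
|\nabla_\e w_\e|(x)\leq C\quad\text{for all }x\in X_\e\cap D\setminus K_\e.
\end{equation}
Let $x\to y$. The segment $[x,y]$ lies in $U$ and avoids $W$, and there are three cases.
\begin{enumerate}
\item[(a)] The segment meets no prism. Then it avoids $\Sigma$, and $w_\e=w$ at both ends.
\item[(b)] The segment lies in some $T_j$. Since $x\notin\bd S_j$, the function $w_\e$ equals $w_j^+$ at both ends or $w_j^-$ at both ends.
\item[(c)] The segment meets some $T_j$ without lying in it. Then it passes through the top or the bottom of $T_j$, say the top. Hence $\ell_j>\delta-M\e$ on the segment, which therefore avoids $\Sigma$. An endpoint lying in $T_j$ is not in $(T_j)_\e$, so there $g_j=\ell_j>s_j$ and $w_\e=w_j^+=w$. Again $w_\e=w$ at both ends.
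\end{enumerate}
In each case $|w_\e(x)-w_\e(y)|\leq C\e$, which proves \eqref{eq:uplip}.

\medskip
\noindent\textbf{Step 3} Adding correctors in the bulk.\\
Choose finitely many open cubes $Q_i$ of diameter less than $\eta$, with disjoint closures in $D\setminus(\Sigma\cup\bigcup_j\overline{T_j})$, such that $|D\setminus\bigcup_iQ_i|<2\eta$. Let $\xi_i$ be the value of $\nabla w$ at the center of $Q_i$, so that $|\nabla w-\xi_i|\leq C\eta$ near $\overline{Q_i}$. Let $h_i$ be a competitor for $m_2^\e(\xi_i,Q_i)$ that is optimal up to $\e$. Truncating its values in $(Q_i)_\e$ at the infimum and the supremum of $\ell_{\xi_i}$ on $Q_i+B_{M\e}$, we may assume that $|h_i-\ell_{\xi_i}|\leq C\eta$. Set
\[
u_\e=w_\e+\sum_i(h_i-\ell_{\xi_i}).
\]
Then $|u_\e|\leq C$, and $|u_\e-w|\leq C\eta$ on each $Q_i$. Hence $\limsup_\e\|u_\e-w\|_{L^1(D)}\leq C\eta$.

At the vertices of $Q_i$ we have $|\nabla_\e u_\e|\leq|\nabla_\e h_i|+C\eta$. By \eqref{eq:H} and Lemma \ref{l.slope},
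\[
\limsup_\e E_2^\e(u_\e,Q_i)\leq(f_2(\xi_i)+C\eta)|Q_i|\leq\int_{Q_i}f_2(\nabla w)\dx+C\eta|Q_i|.
\]
At the other vertices of $D$ we have $|\nabla_\e u_\e|=|\nabla_\e w_\e|$. There $v_\e^2|\nabla_\e u_\e|^2\leq C$, by \eqref{eq:uplip} and because $v_\e=0$ on $K_\e$. By \eqref{eq:sum}, these vertices contribute at most $C\eta$ to the bulk energy in the limit. Adding \eqref{eq:upsurf} and using \eqref{eq:FG}, we obtain \eqref{eq:goal}.
\end{proof}

Propositions \ref{p.lower} and \ref{p.upper} together prove Theorem \ref{t.det}.

\section{Stochastic homogenization: proof of Theorems \ref{t.hom} and \ref{t.MS}}\label{s.stoch}
We now indicate the realization by writing $m_p^\e(\w,\xi,A)$.

\begin{proof}[Proof of Theorem \ref{t.hom}]
We discard the invariant null set on which the graph is not admissible. Fix $p\in\{1,2\}$ and $\xi\in\mathbb Q^d$.

\medskip
\noindent\textbf{Step 1} The subadditive process.\\
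Put $\mathfrak m(A)=m_p^1(\cdot,\xi,A)$. A change of variables shows that $m_p^\e(\cdot,\xi,A)=\e^d\mathfrak m(A/\e)$. The infima defining the capacity and $\mathfrak m(A)$ involve finitely many free values at a time, on which the energies depend continuously (see \eqref{eq:Lip}). They can thus be restricted to rational values of $v$ and of $h-\ell_\xi$, indexed by the labels of the vertices. So $\mathfrak m(A)$ is measurable.

Lemma \ref{l.slope} gives $0\leq\mathfrak m(A)\leq C|\xi|^p|A+B_1|$. Since a translation changes $\ell_\xi$ only by a constant, $\mathfrak m(A+z)=\mathfrak m(A)\circ\tau_{-z}$ for $z\in\Z^d$. Finally, let $h$ and $h'$ be competitors for disjoint sets $A$ and $A'$. Then $h+h'-\ell_\xi$ is a competitor for $A\cup A'$. It equals $h$ on $A+B_M$ and $h'$ on $A'+B_M$. Since $E_p^1$ is subadditive in the set variable (for $p=1$ because the capacity is), $\mathfrak m$ is subadditive.

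Theorem \ref{t.erg}, applied to the action $z\mapsto\tau_{-z}$, yields a random variable $f_p(\cdot,\xi)$, which is constant in the ergodic case. Set $t_\e=\e\lfloor1/\e\rfloor$, so that $t_\e\to1$. On one event $\Omega_0$ of probability one,
\begin{equation}\label{eq:cubes}
\lim_{\e\to0}m_p^\e(\w,\xi,t_\e Q)=|Q|f_p(\w,\xi)
\end{equation}
for both $p$, all rational $\xi$, and all half-open coordinate cubes $Q$ with rational vertices.

\medskip
\noindent\textbf{Step 2} All convex sets and all slopes.\\
Fix $\w\in\Omega_0$ and a rational $\xi$, and write $m(\cdot)=m_p^\e(\w,\xi,\cdot)$. Let $A$ be bounded, open and convex, and take a rational cube $Q$ with $\overline A$ in its interior. Given $\eta>0$, subdivide $Q$ into equal cubes $Q_i$, so finely that those whose closure meets $\partial A$ have total volume less than $\eta$. Let $I$ and $J$ index the remaining cubes inside and outside $A$, respectively. For small $\e$, subadditivity and the first bound in Lemma \ref{l.slope} give
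\begin{align*}
m(A)&\leq\sum_{i\in I}m(t_\e Q_i)+C|\xi|^p\eta,\\
m(t_\e Q)&\leq m(A)+\sum_{i\in J}m(t_\e Q_i)+C|\xi|^p\eta.
\end{align*}
We let $\e\to0$, use \eqref{eq:cubes}, and then let $\eta\to0$. This proves \eqref{eq:H} for rational $\xi$. The equicontinuity in Lemma \ref{l.slope} extends $f_p(\w,\cdot)$ and \eqref{eq:H} to all $\xi\in\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.MS}]
By Theorem \ref{t.hom}, there is an event $\Omega_0$ of probability one on which \eqref{eq:H} holds with deterministic densities $f_1,f_2$. Let $O\in SO(d)$. As $\tau'_O$ preserves $\mathbb P$, we can find $\w\in\Omega_0$ with $\tau'_O\w\in\Omega_0$. The graph of $\tau'_O\w$ is the image under $O$ of the graph of $\w$. Hence, for the unit ball $B$,
\[
m_p^\e(\tau'_O\w,O\xi,B)=m_p^\e(\w,\xi,B),
\]
and letting $\e\to0$ gives $f_p(O\xi)=f_p(\xi)$. By Lemma \ref{l.slope} it follows that $f_p(\xi)=f_p(e_1)|\xi|^p$ with $f_p(e_1)>0$. Theorem \ref{t.det} now yields the claim, with $c_1=f_2(e_1)$ and $c_2=f_1(e_1)$.
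\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} M.~A. Akcoglu and U. Krengel, Ergodic theorems for superadditive processes, \emph{J. Reine Angew. Math.} 323 (1981), 53--67.
\bibitem{AM} G. Alberti and C. Mantegazza, A note on the theory of $SBV$ functions, \emph{Boll. Un. Mat. Ital. B} (7) 11 (1997), 375--382.
\bibitem{ACG} R. Alicandro, M. Cicalese and A. Gloria, Integral representation results for energies defined on stochastic lattices and application to nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 881--943.
\bibitem{ACR} R. Alicandro, M. Cicalese and M. Ruf, Domain formation in magnetic polymer composites: an approach via stochastic homogenization, \emph{Arch. Ration. Mech. Anal.} 218 (2015), 945--984.
\bibitem{A94} L. Ambrosio, On the lower semicontinuity of quasiconvex integrals in $SBV(\Omega,\R^k)$, \emph{Nonlinear Anal.} 23 (1994), 405--425.
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
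\bibitem{AT} L. Ambrosio and V.~M. Tortorelli, On the approximation of free discontinuity problems, \emph{Boll. Un. Mat. Ital. B} (7) 6 (1992), 105--123.
\bibitem{BBZ} A. Bach, A. Braides and C.~I. Zeppieri, Quantitative analysis of finite-difference approximations of free-discontinuity problems, \emph{Interfaces Free Bound.} 22 (2020), 317--381.
\bibitem{BCR} A. Bach, M. Cicalese and M. Ruf, Random finite-difference discretizations of the Ambrosio-Tortorelli functional with optimal mesh size, \emph{SIAM J. Math. Anal.} 53 (2021), 2275--2318. Statement numbers refer to arXiv:1902.08437.
\bibitem{BMZ} A. Bach, R. Marziani and C.~I. Zeppieri, $\Gamma$-convergence and stochastic homogenisation of singularly-perturbed elliptic functionals, arXiv:2102.09872.
\bibitem{BH} B. Bojarski and P. Haj{\l}asz, Pointwise inequalities for Sobolev functions and some applications, \emph{Studia Math.} 106 (1993), 77--92.
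\bibitem{BFLM} G. Bouchitt\'e, I. Fonseca, G. Leoni and L. Mascarenhas, A global method for relaxation in $W^{1,p}$ and in $SBV_p$, \emph{Arch. Ration. Mech. Anal.} 165 (2002), 187--242.
\bibitem{BrCR} A. Braides, M. Cicalese and M. Ruf, Continuum limit and stochastic homogenization of discrete ferromagnetic thin films, \emph{Anal. PDE} 11 (2018), 499--553.
\bibitem{BMS} A. Braides, M. Maslennikov and L. Sigalotti, Homogenization by blow-up, \emph{Appl. Anal.} 87 (2008), 1341--1356.
\bibitem{CDSZ} F. Cagnetti, G. Dal Maso, L. Scardia and C.~I. Zeppieri, Stochastic homogenisation of free-discontinuity problems, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 935--974.
\bibitem{CGL} A. Chambolle, A. Giacomini and L. Lussardi, Continuous limits of discrete perimeters, \emph{ESAIM Math. Model. Numer. Anal.} 44 (2010), 207--230.
\bibitem{CK} A. Chambolle and L. Kreutz, Crystallinity of the homogenized energy density of periodic lattice systems, arXiv:2106.08111.
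\bibitem{CT09} A. Chambolle and G. Thouroude, Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem, \emph{Netw. Heterog. Media} 4 (2009), 127--152.
\bibitem{CT} G. Cortesani and R. Toader, A density result in $SBV$ with respect to non-isotropic energies, \emph{Nonlinear Anal.} 38 (1999), 585--604.
\bibitem{DMM} G. Dal Maso and L. Modica, Nonlinear stochastic homogenization and ergodic theory, \emph{J. Reine Angew. Math.} 368 (1986), 28--42.
\bibitem{FM} I. Fonseca and S. M\"uller, Quasi-convex integrands and lower semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} 23 (1992), 1081--1098.
\bibitem{GP} A. Giacomini and M. Ponsiglione, A $\Gamma$-convergence approach to stability of unilateral minimality properties in fracture mechanics and applications, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 399--447.
\bibitem{LM} C. Licht and G. Michaille, Global-local subadditive ergodic theorems and application to homogenization in elasticity, \emph{Ann. Math. Blaise Pascal} 9 (2002), 21--62.
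\bibitem{Mor} P.~S. Morfe, Surface tension and $\Gamma$-convergence of Van der Waals-Cahn-Hilliard phase transitions in stationary ergodic media, arXiv:1910.07682.
\bibitem{MS} D. Mumford and J. Shah, Optimal approximations by piecewise smooth functions and associated variational problems, \emph{Comm. Pure Appl. Math.} 42 (1989), 577--685.
\bibitem{R} M. Ruf, Discrete stochastic approximations of the Mumford-Shah functional, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 887--937.
\bibitem{Vis} A. Visintin, Generalized coarea formula and fractal sets, \emph{Japan J. Indust. Appl. Math.} 8 (1991), 175--201.
\end{thebibliography}

\end{document}
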